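\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\AAA{\mathbf{A}}
\def\M{\mathrm{Mult}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}

\title{Bounded generators of ergodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how regular the generators of the Koopman operator of an ergodic system can be. We show that the maximal spectral type is always realized by the indicator function of a set. Moreover, a system of multiplicity $m$ has a partition into $m+1$ sets, of any prescribed measures, whose translates span a dense subspace of $L^2$. We then build a weakly mixing system of multiplicity two in which the part of multiplicity two contains no nonzero function of $L^p$, for any $p>2$. Thus a spectral sequence cannot always be realized by bounded functions. This settles two open questions about Alexeyev's theorem. The same example answers a question of Katok.
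\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A unitary operator on a separable Hilbert space splits into an orthogonal sum of cyclic spaces, generated by vectors $f_1,f_2,\dots$ whose spectral measures satisfy $\sigma_{f_1}\gg\sigma_{f_2}\gg\cdots$. The types $\sigma_1,\sigma_2,\dots$ of these measures form the \textit{spectral sequence}, which determines the operator up to unitary equivalence. The first term is the \textit{maximal spectral type}, and the number of nonzero terms is the \textit{multiplicity}.

For the Koopman operator $f\mapsto f\circ T$ of an ergodic system $(X,\mu,T)$ the vectors are functions, and one may ask how regular they can be chosen. Alexeyev \cite{Al} proved that the maximal spectral type is realized by a bounded function. Fr\k{a}czek \cite{Fr} obtained continuous and smooth functions when $X$ has the corresponding structure. These theorems produce a function in a complete vector space of regular functions, and give no control on its set of values. They also say nothing about $\sigma_2$, since a function of type $\sigma_2$ has to avoid a part of the spectrum. The survey of Kanigowski and Lema\'nczyk \cite[Section 3]{KL} records the following open questions. We are not aware of later progress on them.
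\begin{enumerate}
\item[(Q1)] Is the maximal spectral type of an ergodic automorphism always realized by the indicator function of a set?
\item[(Q2)] Are there always bounded functions $f_1,f_2,\dots$ such that $(\sigma_{f_i})_i$ is a spectral sequence?
\end{enumerate}

We approach them with an idea of Burguet and Shi \cite{BS}. In order to find generators in $C(X)$, they prove a Banach space version of Baxter's lemma \cite{Ba} in which orthogonal projections play no role. They regard generation as a countable family of open conditions on a tuple of vectors, make each condition dense by a perturbation which keeps a determinant away from zero on the spectrum, and apply Baire's theorem. We observe that the tuples need not range over a vector space. Running the argument in the space of partitions, we get a positive answer to (Q1).

\begin{thmA}
Let $T$ be an ergodic automorphism of a nonatomic standard probability space $(X,\mu)$.
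\begin{enumerate}
\item For every $0<a<1$, the indicator function of a generic set of measure $a$ realizes the maximal spectral type.
\item Let $p_0,\dots,p_m$, $m\ge1$, be positive numbers with sum one. Then $T$ has multiplicity at most $m$ if and only if there is a partition $(A_0,\dots,A_m)$ with $\mu(A_i)=p_i$ such that the functions $\one_{A_i}\circ T^n$ span a dense subspace of $L^2(\mu)$.
\end{enumerate}
\end{thmA}

The answer to (Q2) is negative, already in multiplicity two, and even if boundedness is weakened to the existence of a moment of some order $p>2$. We write $\T$ for the unit circle and call a subset of $\T$ \textit{symmetric} when it is invariant under complex conjugation.

\begin{thmB}
Let $J\subset\T\setminus\{1\}$ be a nonempty symmetric open set. There are a weakly mixing automorphism $T$ and a compact set $K\subset J$ with the following properties.
\begin{enumerate}
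\item The multiplicity of $T$ is two, and $\sigma_2$ is carried by $K$.
\item No nonzero function in $\bigcup_{p>2}L^p$ has its spectral measure carried by $K$.
\end{enumerate}
\end{thmB}

Katok asked whether all the measures in the spectral sequence of a Koopman operator have full topological support (see again \cite[Section 3]{KL}). Since $J$ may be small, Theorem B shows that they need not.

Spectral subspaces without bounded functions were known. The first chaos of a Gaussian system with simple spectrum is one \cite{KL}, but it lies in the part of multiplicity one. On the other hand, in the group extensions of Oseledets \cite{Os} and Robinson \cite{Ro}, which are the classical source of finite multiplicities (see \cite{Da}), the summands are obtained by averaging over a finite group, and this preserves boundedness. Our example is also a group extension, with fibre $\Z_2$. However, its even and odd functions share only a part of their spectrum, and we choose this part along the construction.

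In Section 2, we fix the notation and recall the spectral facts that we use.

In Section 3, we prove a generic rank theorem for partitions (Theorem \ref{rank}) and deduce Theorem A. The determinant is made nonzero by exchanging small random pieces between two atoms.

In Section 4, we study perturbations which keep an even and an odd function spectrally equal. One of them lowers the multiplicity (Proposition \ref{lower}) and another destroys integrability (Proposition \ref{destroy}). Both start from a periodic approximation, in the manner of Katok and Stepin \cite{KS}. The first separates spectral measures by the law of large numbers, as in Kakutani's theorem on product measures. The second borrows from Alman and Williams \cite{AW} the idea of interpolating only on the typical values of a binomial variable, which Malykhin \cite{Ma} applied to the approximation of Walsh functions in $L^q$, $q<2$.

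In Section 5, we combine these perturbations with Baxter's lemma and prove Theorem B. A few questions are stated along the way.

\section{Spectral multiplicity, definitions and first properties}

\subsection{Cyclic spaces}
Throughout, $(X,\mu)$ is a nonatomic standard probability space and functions are complex valued. For an automorphism $T$ we let $U=U_T$ be the operator $f\mapsto f\circ T$ on $L^2=L^2(\mu)$, and $L^2_0$ is the space of functions with zero mean. For $F\subset L^2$, the closed span of the $U^nf$, $n\in\Z$, $f\in F$, is denoted by $V_F$ or $V_F^T$. The spectral measure $\sigma_f$ is defined by $\int z^n\,d\sigma_f=\langle U^nf,f\rangle$. It is symmetric when $f$ is real. For a bounded Borel function $\phi$ on $\T$ we have $\phi(U)f\in V_f$ and $\|\phi(U)f\|_2^2=\int|\phi|^2d\sigma_f$.

By the spectral theorem (see e.g.\ \cite{Na}) we may write $L^2=\int^\oplus H_z\,d\sigma(z)$, where $\sigma$ is a probability measure of maximal spectral type and $U$ acts on $H_z$ as multiplication by $z$. Let $\widehat f(z)\in H_z$ be the component of $f$ and let $M(z)=\dim H_z\geq 1$. Then $d\sigma_f=\|\widehat f(z)\|^2d\sigma$, and for countable $F$,
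\begin{equation}\label{fibre}
V_F=\left\{g\in L^2:\ \widehat g(z)\in\overline{\mathrm{span}}\{\widehat f(z):f\in F\}\ \text{ for $\sigma$-a.e. }z\right\}.
\end{equation}
The type $\sigma_k$ is that of the restriction of $\sigma$ to $\{M\ge k\}$, and the multiplicity $\M(T)$ is the essential supremum of $M$. If $T$ is ergodic, then $M=1$ at every atom of $\sigma$. In this case, replacing $L^2$ by $L^2_0$ only removes the atom at $1$ from $\sigma_1$.

We will use Baxter's lemma in the following form (see \cite[Lemma 2.3]{Da}, and \cite[Lemma 4.1]{BS} for Banach spaces).

\begin{lem}\label{baxter}
Let $U$ be a unitary operator on a separable Hilbert space $H$ and let $v_n\in H$. If $\dist(f,V_{v_n})\to0$ for all $f$ in a set with dense span, then $U$ has simple spectrum.
\end{lem}

\subsection{The weak topology}
We write $T_n\to T$ when $U_{T_n}\to U_T$ strongly. This makes the group of automorphisms a Polish space, in which the weakly mixing ones form a $G_\delta$ set \cite{Ha}. For $\phi\in C(\T)$, the map $(T,f)\mapsto\phi(U_T)f\in L^2$ is continuous, because $\phi$ is a uniform limit of trigonometric polynomials. Hence $\sigma_f$ depends continuously on $(T,f)$ for the weak-$*$ topology. For fixed $v$, the number $\dist(f,V_v^T)$ is an infimum of continuous functions of $(T,f)$, so it is upper semicontinuous.

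\section{Generating partitions}

In this section $T$ is ergodic. Fix $m\ge1$ and positive numbers $p_0,\dots,p_m$ with sum one. Let $\mathcal P$ be the set of partitions $\AAA=(A_0,\dots,A_m)$ with $\mu(A_i)=p_i$, modulo null sets. It is complete for the distance $\sum_i\mu(A_i\triangle A_i')$. A property is \textit{generic} when it holds on a dense $G_\delta$ set. For $1\le k\le m$ we put
$$r_k(\AAA,z)=\dim\mathrm{span}\{\widehat{\one}_{A_1}(z),\dots,\widehat{\one}_{A_k}(z)\},\qquad R_k(\AAA)=\int r_k(\AAA,z)\,d\sigma(z).$$

\begin{thm}\label{rank}
For a generic $\AAA\in\mathcal P$ we have $r_k(\AAA,z)=\min(k,M(z))$ for all $1\le k\le m$ and $\sigma$-almost every $z$.
\end{thm}

\subsection{Semicontinuity of the rank}

\begin{lem}\label{lsc}
If $\AAA^n\to\AAA$, then $\sigma\{z:r_k(\AAA^n,z)<r_k(\AAA,z)\}\to0$. In particular $R_k$ is lower semicontinuous.
\end{lem}

\begin{proof}
Every subsequence has a further subsequence along which $\widehat\one_{A_i^n}(z)\to\widehat\one_{A_i}(z)$ for all $i$ and almost every $z$. At such a point $z$, a Gram determinant which is nonzero in the limit is nonzero for large $n$. We conclude by dominated convergence.
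\end{proof}

\subsection{Random exchanges}
For a set $D$ of positive measure, let $L_0^2(D)$ be the space of functions in $L^2_0$ vanishing outside $D$. However small $D$ is, this space sees the whole continuous spectrum.

\begin{lem}\label{local}
The space $V_{L^2_0(D)}$ contains every function with continuous spectral measure.
\end{lem}

\begin{proof}
The orthogonal complement of $V_{L_0^2(D)}$ is stable under spectral projections. So it is enough to show that an element $g$ of this complement with continuous spectral measure is zero. Each $U^ng$ is orthogonal to $L_0^2(D)$, hence equal to a constant $c_n$ on $D$. We have $c_n\mu(D)=\langle U^ng,\one_D\rangle$, so Wiener's lemma gives $\frac1N\sum_{n<N}|c_n|^2\to0$. On the other hand, by the ergodic theorem,
$$\frac1N\sum_{n<N}|c_n|^2=\frac1{\mu(D)}\int_D\frac1N\sum_{n<N}|g|^2\circ T^n\,d\mu\longrightarrow\|g\|_2^2.\qedhere$$
\end{proof}

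The point of the next lemma is that the constant $1/8$ does not depend on $D$.

\begin{lem}\label{half}
Let $f_1,\dots,f_k\in L^2$ and $N_z=\mathrm{span}\{\widehat f_1(z),\dots,\widehat f_k(z)\}$. Let $B\subset\T$ be a Borel set containing no atom of $\sigma$, such that $N_z\ne H_z$ on $B$. For every $f\in L^2$ and every set $D$ of positive measure, there is $E\subset D$ with $\mu(E)=\mu(D)/2$ and
$$\sigma\{z\in B:\ \widehat\one_E(z)-\widehat f(z)\notin N_z\}\ge\sigma(B)/8.$$
\end{lem}

\begin{proof}
Choose a refining sequence of partitions $\mathcal C_l$, $l\ge1$, of $D$ into $2^l$ cells of equal measure, which generates the measurable subsets of $D$. Let $B_l$ be the set of $z\in B$ for which the vectors $\widehat\one_C(z)$, $C\in\mathcal C_l$, are not all congruent modulo $N_z$. These sets increase with $l$. The functions $\one_C-\one_{C'}$, with $C,C'\in\mathcal C_l$ and $l\ge1$, span a dense subspace of $L^2_0(D)$. By Lemma \ref{local} and \eqref{fibre}, their components span a dense subspace of $H_z$ for almost every $z\in B$. Since $N_z$ is closed and proper, the sets $B_l$ exhaust $B$. Fix $l$ with $\sigma(B_l)\ge\sigma(B)/2$.

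Let $E$ be the union of $2^{l-1}$ cells of $\mathcal C_l$ chosen uniformly at random. Given $z\in B_l$, pick two cells $C,C'$ whose components at $z$ are not congruent. With probability $2^{l-1}/(2^l-1)>1/2$, the set $E$ contains exactly one of them. On this event, exchanging $C$ and $C'$ is an involution which changes the class of $\widehat\one_E(z)$ modulo $N_z$. Therefore $\widehat\one_E(z)-\widehat f(z)\notin N_z$ with probability at least $1/4$. Integrating over $B_l$, we find a suitable $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
By Baire's theorem, a bounded lower semicontinuous function on a complete metric space is continuous at a generic point. So we fix $k$, we assume that
$$Z=\{z:\ r_k(\AAA,z)<\min(k,M(z))\}$$
has positive measure, and we show that $R_k$ is discontinuous at $\AAA$. It is enough to find $c>0$ and $\AAA^n\to\AAA$ with
\begin{equation}\label{gain}
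\sigma\{z:\ r_k(\AAA^n,z)>r_k(\AAA,z)\}\ge c.
\end{equation}
Indeed, Lemma \ref{lsc} then gives $\liminf R_k(\AAA^n)\ge R_k(\AAA)+c$.

Suppose first that $Z$ contains an atom $z_0$ of $\sigma$, with eigenfunction $\psi$. As $M(z_0)=1$, we have $\langle\one_{A_1},\psi\rangle=0$, so $\psi$ is not constant. There is therefore $j\ne1$ such that $\psi$ is not constant on $A_1\cup A_j$. We can then find $E\subset A_1$ and $E'\subset A_j$, of equal and arbitrarily small measure, with $\int_E\psi\ne\int_{E'}\psi$. Exchanging $E$ and $E'$ between $A_1$ and $A_j$ makes $\langle\one_{A_1},\psi\rangle$ nonzero. This gives \eqref{gain} with $c=\sigma(\{z_0\})$.

Suppose now that $Z$ contains no atom. For $z\in Z$, the vectors $\widehat\one_{A_1}(z),\dots,\widehat\one_{A_k}(z)$ are linearly dependent and their span $N_z$ differs from $H_z$. Hence there are $1\le i\le k$ and a set $B\subset Z$ of positive measure on which $N_z$ is spanned by the vectors with index different from $i$. Take $D_n\subset A_0$ with $0<\mu(D_n)\to0$, and $E_n'\subset A_i$ with $\mu(E_n')=\mu(D_n)/2$. Let $E_n\subset D_n$ be given by Lemma \ref{half} for $f=\one_{E'_n}$. We define $\AAA^n$ by exchanging $E_n$ and $E'_n$ between $A_0$ and $A_i$. This adds $\one_{E_n}-\one_{E_n'}$ to $\one_{A_i}$ and leaves the other sets among $A_1,\dots,A_k$ unchanged. So the rank increases on a subset of $B$ of measure at least $c=\sigma(B)/8$.
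\end{proof}

\subsection{Application: indicator functions}

\begin{proof}[Proof of Theorem A]
For $m=1$, Theorem \ref{rank} says that $\widehat\one_{A_1}(z)\neq0$ almost everywhere for a generic set $A_1$ of measure $p_1$. This is (1). If $\M(T)\le m$, a generic partition has $r_m=M$ almost everywhere, so $\one_{A_1},\dots,\one_{A_m}$ generate $L^2$ by \eqref{fibre}. Conversely, assume that $\one_{A_0},\dots,\one_{A_m}$ generate $L^2$. Their sum is constant, so their components at $z\ne1$ add up to zero. Hence $M\le m$ on $\T\setminus\{1\}$, and $M(1)=1$.
\end{proof}

Indicator functions also give the other terms of the spectral sequence, after orthogonalization.

\begin{cor}\label{gs}
For a generic $\AAA\in\mathcal P$ and $1\le k\le m$, the projection of $\one_{A_k}$ on the orthogonal complement of $V_{\{\one_{A_1},\dots,\one_{A_{k-1}}\}}$ has spectral type $\sigma_k$.
\end{cor}

\begin{proof}
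By \eqref{fibre}, this projection has a nonzero component at $z$ exactly when $r_k(\AAA,z)>r_{k-1}(\AAA,z)$, where $r_0=0$. By Theorem \ref{rank} this means $M(z)\ge k$.
\end{proof}

\begin{ques}
Let $1\le p<\infty$. If $U_T$ has a cyclic vector in $L^p$, does it have one which is an indicator function?
\end{ques}

\section{Pairs of functions with the same spectral measure}

\subsection{States and models}
From now on $X=[0,1)\times\Z_2$, with the product of Lebesgue measure and the uniform measure, and $\iota$ is the flip of the second coordinate. We write $L^2_+$ and $L^2_-$ for the spaces of functions which are even and odd under $\iota$. Let $\mathcal A$ be the closed group of automorphisms commuting with $\iota$.

\begin{df}
A \textbf{state} is a triple $\xi=(T,f_+,f_-)$, where $T\in\mathcal A$ and $f_\pm\in L^2_\pm$ are real functions of norm one with the same spectral measure, denoted by $\sigma_\xi$. A \textbf{window} is a nonempty symmetric open subset of $\T\setminus\{1\}$. A state $\xi$ is \textbf{adapted} to a window $J$ when $J$ contains the topological support of $\sigma_\xi$.
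\end{df}

The set $\mathcal X$ of states is closed in $\mathcal A\times L^2\times L^2$. We fix a complete metric on it. Every window $J$ has an adapted state: if $e^{2\pi i\alpha}\in J$, take $T(y,\epsilon)=(y+\alpha\bmod 1,\epsilon)$, $f_+=\sqrt2\cos2\pi y$ and $f_-=(-1)^\epsilon f_+$.

\begin{lem}\label{cut}
If $\xi=(T,f_+,f_-)$ is a state and $J$ is a window with $\sigma_\xi(J)>1-\delta>0$, then there is a state $(T,f'_+,f'_-)$ adapted to $J$ with $\|f'_\pm-f_\pm\|_2^2\le2\delta$.
\end{lem}

\begin{proof}
Choose a symmetric compact set $C\subset J$ with $\sigma_\xi(C)>1-\delta$ and put $f'_\pm=\sigma_\xi(C)^{-1/2}\one_C(U)f_\pm$. These functions are real, have the right parity and the same spectral measure, and $\|f'_\pm-f_\pm\|_2^2=2-2\sigma_\xi(C)^{1/2}$.
\end{proof}

It is convenient to build perturbations on larger spaces. A \textit{model} of a state $\xi=(T,f_+,f_-)$ consists of an automorphism $\tilde T$ of a standard probability space $\tilde X$, a measure preserving involution $\tilde\iota$ commuting with $\tilde T$, and a measure preserving map $\pi:\tilde X\to X$ with $\pi\tilde\iota=\iota\pi$, such that $f_+\circ\pi$ and $f_-\circ\pi$ have the same spectral measure under $\tilde T$. Its \textit{defect} is the measure of the set $\{\pi\tilde T\ne T\pi\}$. We write $\tilde U$ for $U_{\tilde T}$.

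\begin{lem}\label{transport}
Let $\xi$ be adapted to $J$, and let $(\tilde X_n,\tilde T_n,\tilde\iota_n,\pi_n)$ be models of $\xi$ whose defects tend to zero. There are isomorphisms $\Psi_n:X\to\tilde X_n$ with $\Psi_n\iota=\tilde\iota_n\Psi_n$ such that $g\circ\pi_n\Psi_n\to g$ for every $g\in L^2$, and such that the states
$$\xi_n=(\Psi_n^{-1}\tilde T_n\Psi_n,\ f_+\circ\pi_n\Psi_n,\ f_-\circ\pi_n\Psi_n)$$
converge to $\xi$. Moreover, $\xi$ is a limit of states adapted to $J$ which have the same transformations as the $\xi_n$ for large $n$.
\end{lem}

\begin{proof}
For each dyadic interval $I$ of length $2^{-n}$, let $\Psi_n$ be an isomorphism from $I\times\{0\}$ onto $\pi_n^{-1}(I\times\{0\})$, and extend it by $\Psi_n\iota=\tilde\iota_n\Psi_n$. The measure preserving map $\pi_n\Psi_n$ preserves each set $I\times\{\epsilon\}$. So the isometries $A_ng=g\circ\pi_n\Psi_n$ converge strongly to the identity. Let $T_n=\Psi_n^{-1}\tilde T_n\Psi_n$. For bounded $g$ we have
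$$\|U_{T_n}A_ng-A_nU_Tg\|_2=\|g\circ\pi_n\tilde T_n-g\circ T\pi_n\|_2\to0.$$
Hence $T_n\to T$ and $\xi_n\to\xi$. As $J$ is open, $\sigma_{\xi_n}(J)\to1$, and the last assertion follows from Lemma \ref{cut}.
\end{proof}

\subsection{Periodic and mixing approximations}
We call a state \textit{periodic} when $T$ and $\iota$ generate a free action of $\Z_h\times\Z_2$, with $T$ of odd order $h\ge3$.

\begin{lem}\label{approx}
A state adapted to $J$ is a limit of periodic states adapted to $J$. It is also a limit of states adapted to $J$ whose transformation is mixing.
\end{lem}

\begin{proof}
By Lemma \ref{transport}, it is enough to give models of each kind with arbitrarily small defect.

For odd $h$, let $\tilde X=X\times\{0,\dots,h-1\}$, $\tilde T(x,t)=(x,t+1\bmod h)$, $\tilde\iota(x,t)=(\iota x,t)$ and $\pi(x,t)=T^tx$. The defect is at most $1/h$. For $0\le k<h$,
$$\langle\tilde U^k(f\circ\pi),f\circ\pi\rangle=\frac{h-k}h\langle U^kf,f\rangle+\frac kh\langle U^{k-h}f,f\rangle.$$
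This depends only on $\sigma_f$, so we have a model.

For $0<\delta<1$, consider the stationary Markov chain on $X$ which goes from $x$ to $Tx$ with probability $1-\delta$, and to an independent point of law $\mu$ with probability $\delta$. Let $\tilde T$ be the shift on its two-sided path space, let $\tilde\iota$ act on every coordinate, and let $\pi$ be the coordinate at time $0$. The defect is at most $\delta$. The shift is mixing, since the chain forgets its past at the first independent jump. As $1\notin J$, the functions $f_\pm$ have zero mean. Hence the $k$-th correlation of $f_\pm\circ\pi$ is $(1-\delta)^{|k|}\langle U^kf_\pm,f_\pm\rangle$, and we have a model again.
\end{proof}

\subsection{Modulation of a periodic state}\label{modul}
Let $\xi$ be periodic and $\Gamma=\Z_h\times\Z_2$. We identify $X$ with a product $\Omega\times\Gamma$, so that $T$ and $\iota$ are the translations by $\gamma_0=(1,0)$ and $\gamma_1=(0,1)$. A character $\chi$ of $\Gamma$ is written $\chi=(z,s)$, where $z=\chi(\gamma_0)$ is an $h$-th root of unity and $s=\chi(\gamma_1)$ is a sign. Every $g\in L^2$ has an expansion $g=\sum_\chi g_\chi\otimes\chi$ with $g_\chi\in L^2(\Omega)$. The term with $\chi=(z,s)$ has parity $s$ and is an eigenfunction with eigenvalue $z$.

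Let $\Omega'$ be a standard probability space carrying a random point $\omega$ distributed according to the measure of $\Omega$, a random probability measure $\nu$ on $\Gamma$, and elements $\eta_1,\dots,\eta_N$ of $\Gamma$ which, given $(\omega,\nu)$, are independent with law $\nu$. Let $a=(a_1,\dots,a_N)$ be such that $1,a_1,\dots,a_N$ are rationally independent. On $\tilde X=\Omega'\times\Gamma\times(\R/\Z)^N$ we define
$$\tilde T(\omega',\gamma,u)=(\omega',\gamma+\gamma_0,u+a),\qquad
\pi(\omega',\gamma,u)=\Big(\omega,\ \gamma+\sum_{j=1}^N\one_{[0,1/2)}(u_j)\,\eta_j\Big),$$
and $\tilde\iota$ is the translation by $\gamma_1$. The map $\pi$ preserves the measure. The set $\{\pi\tilde T\neq T\pi\}$ has measure at most $2\sum_j|a_j|$. We will always fix $N$ first and then let $a$ tend to $0$.

Let $\tau=\one_{[0,1/2)}-\one_{[1/2,1)}$. For $w\in L^2(\Omega)$ and $\chi=(z,s)$,
\begin{equation}\label{product}
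(w\otimes\chi)\circ\pi=w(\omega)\chi(\gamma)\prod_{j=1}^N\Big(\frac{\chi(\eta_j)+1}2+\tau(u_j)\frac{\chi(\eta_j)-1}2\Big).
\end{equation}
Expanding the product, we get one term for each $S\subset\{1,\dots,N\}$. It is the product of a function of $\omega'$ and of $\chi(\gamma)\prod_{j\in S}\tau(u_j)$. The spectral measure of the latter function is a probability measure $\rho_{z,S}$ which does not depend on $s$. Since $\tau$ has zero mean, $\rho_{z,S}$ is carried by
$$\Lambda_{z,S}=\Big\{z\exp\Big(2\pi i\sum_{j\in S}n_ja_j\Big):\ n_j\in\Z\setminus\{0\}\Big\}.$$
These sets are pairwise disjoint as $(z,S)$ varies. Put $b_\chi=\frac12(1-\mathrm{Re}\int\chi\,d\nu)$. From $|\chi(\eta_j)\pm1|^2=2\pm2\,\mathrm{Re}\,\chi(\eta_j)$ and conditional independence, we obtain
\begin{equation}\label{binomial}
\sigma_{(w\otimes\chi)\circ\pi}=\sum_S\E\Big[|w(\omega)|^2\,b_\chi^{|S|}(1-b_\chi)^{N-|S|}\Big]\rho_{z,S}.
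\end{equation}
For a function $g$ of parity $s$, the measure $\sigma_{g\circ\pi}$ is the sum over $z$ of the measures \eqref{binomial} with $w=g_{(z,s)}$.

\subsection{Lowering the multiplicity}
By \eqref{binomial}, the ratio $|S|/N$ is concentrated near $b_\chi$. So different values of $b_\chi$ send functions to different parts of the spectrum. We can prescribe these values separately for each pair of conjugate characters.

\begin{prop}\label{lower}
Let $\xi$ be a periodic state adapted to $J$. Let $G_+\subset L^2_+$, $G_-\subset L^2_-$ and $G_0\subset L^2$ be finite sets of functions whose spectral measures give no mass to $1$. Assume that those of $G_0$ also give no mass to $J$. Then for every $\eps>0$, every neighbourhood of $\xi$ contains a state $(T',f'_+,f'_-)$ adapted to $J$ for which there are $v_+\in L^2_+$, $v_-\in L^2_-$ and $v_0\in L^2$ with
$$\dist(g,V^{T'}_{v_*})<\eps\quad\text{for all }*\in\{+,-,0\}\text{ and }g\in G_*.$$
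\end{prop}

\begin{proof}
Consider three families of characters $(z,s)$ with $z\ne1$. The family $\mathcal F_+$ is defined by $s=+$, the family $\mathcal F_-$ by $s=-$, and $\mathcal F_0$ by $z\notin J$. Choose a partition $\Omega_1,\dots,\Omega_d$ of $\Omega$ so fine that each $g\in G_*$ is within $\eps/3$ of a linear combination of the functions $e_{i,\chi}=\one_{\Omega_i}\otimes\chi$ with $\chi\in\mathcal F_*$.

\smallskip\noindent\textit{Labels.} Put
$$c(z)=\sigma_\xi(\{z\}),\qquad p_{z,s}(i)=\int_{\Omega_i}|(f_s)_{(z,s)}|^2.$$
Then $\sum_ip_{z,s}(i)=c(z)$ for both signs, and $p_{\bar z,s}=p_{z,s}$ because $f_s$ is real. Note that $c(z)=0$ when $z\notin J$. If $c(z)>0$, let $I_{z,s}=I_{\bar z,s}$ be a random index with law $p_{z,s}/c(z)$, these indices being independent of $\omega$. We give each nontrivial character a random label $\ell_\chi\in\{0,\dots,d\}^2$. When $\omega\in\Omega_i$, it is
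$$\begin{array}{lll}
\ell_{(z,+)}=(i,I_{z,-}),&\quad\ell_{(z,-)}=(I_{z,+},i)&\quad\text{if }c(z)>0,\\[2pt]
\ell_{(z,+)}=(i,0),&\quad\ell_{(z,-)}=(0,i)&\quad\text{if }c(z)=0.
\end{array}$$
We have $\ell_{\bar\chi}=\ell_\chi$. If $c(z)>0$, then for both signs $s$ and all $1\le i,j\le d$,
\begin{equation}\label{coupling}
\E\Big[|(f_s)_{(z,s)}(\omega)|^2\,\one_{\{\ell_{(z,s)}=(i,j)\}}\Big]=\frac{p_{z,+}(i)\,p_{z,-}(j)}{c(z)}.
\end{equation}
Fix an injection $t:\{0,\dots,d\}^2\to(0,1/|\Gamma|)$ and define
$$\nu(\gamma)=\frac1{|\Gamma|}\Big(1+\sum_{\chi\ne1}t(\ell_\chi)\overline{\chi(\gamma)}\Big).$$
This is real and positive, with total mass one, and $\int\chi\,d\nu=t(\ell_\chi)$ for $\chi\neq1$. We use it in the construction of Subsection \ref{modul}. Then $b_\chi=b(\ell_\chi)$, where $b=(1-t)/2$ is injective. By \eqref{binomial} and \eqref{coupling}, the functions $f_+\circ\pi$ and $f_-\circ\pi$ have the same spectral measure. So we have a model of $\xi$.

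\smallskip\noindent\textit{Separation.} Let $\delta>0$ be less than half the smallest distance between two values of $b$. For $\chi=(z,s)$ with $z\neq1$, let $B_{i,\chi}$ be the union of the sets $\Lambda_{z,S}$ such that $\big||S|/N-b(\ell)\big|<\delta$ for some value $\ell$ which $\ell_\chi$ can take when $\omega\in\Omega_i$. By \eqref{binomial} and Chebyshev's inequality, the function $e'_{i,\chi}=\one_{B_{i,\chi}}(\tilde U)(e_{i,\chi}\circ\pi)$ satisfies
$$\|e'_{i,\chi}-e_{i,\chi}\circ\pi\|_2^2\le\frac1{4N\delta^2}.$$

Within each of the three families, the sets $B_{i,\chi}$ are pairwise disjoint. This is clear for different $z$. For a given $z$, the first coordinate of the label determines $i$ in $\mathcal F_+$, the second one determines $i$ in $\mathcal F_-$, and the label determines both $i$ and $s$ in $\mathcal F_0$. Consequently, if
$$\tilde v_*=\sum_{i=1}^d\sum_{\chi\in\mathcal F_*}e'_{i,\chi},$$
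then each term $e'_{i,\chi}=\one_{B_{i,\chi}}(\tilde U)\tilde v_*$ belongs to $V_{\tilde v_*}$. The function $\tilde v_+$ is even and $\tilde v_-$ is odd.

For $N$ large, independently of $a$, we thus have $\dist(g\circ\pi,V_{\tilde v_*})<2\eps/3$ for all $g\in G_*$. We let $a\to0$, apply Lemma \ref{transport}, and take $v_*=\tilde v_*\circ\Psi_n$ with $n$ large.
\end{proof}

\subsection{Destroying integrability}
We now look for a multiplier which is close to $1$ on most of the spectrum of $f_\pm$, but which makes given functions small in $L^q$, $q<2$.

\begin{lem}\label{interp}
For all integers $L\ge1$ and $k_0$, there are $\theta_0,\dots,\theta_L\in[\pi/4,3\pi/4]$ and complex numbers $c_0,\dots,c_L$ such that $\sum_l|c_l|\le11^L$ and $\sum_lc_le^{ik\theta_l}=1$ for all integers $k_0\le k\le k_0+L$.
\end{lem}

\begin{proof}
Let $\theta_l=\pi/4+l\pi/(2L)$ and $w_l=e^{i\theta_l}$, so that $|w_l-w_j|\ge|l-j|/L$. By Lagrange interpolation, $P(1)=\sum_l\lambda_lP(w_l)$ for every polynomial $P$ of degree at most $L$, where
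$$|\lambda_l|=\prod_{j\ne l}\frac{|1-w_j|}{|w_l-w_j|}\le\frac{(2L)^L}{l!\,(L-l)!}.$$
Hence $\sum_l|\lambda_l|\le(4L)^L/L!\le(4e)^L\le11^L$. Take $P(w)=w^{k-k_0}$ and $c_l=\lambda_lw_l^{-k_0}$.
\end{proof}

\begin{prop}\label{destroy}
Let $\xi$ be a periodic state adapted to $J$, let $F\subset L^2$ be finite, and let $1<q<2$ and $\eps>0$. Every neighbourhood of $\xi$ contains a state $\xi'=(T',f'_+,f'_-)$ for which there are a window $J'$ and a function $\phi\in C(\T)$ such that
\begin{enumerate}
\item $\overline{J'}\subset J$, the state $\xi'$ is adapted to $J'$, and $|\phi-1|<\eps$ on $J'$;
\item for each $g\in F$ there is $g'\in L^2$ with $\|g-g'\|_2<\eps$ and $\|\phi(U_{T'})g'\|_q<\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Subsection \ref{modul} with $\nu=\delta_{\gamma_0}$. For $\chi=(z,s)$ we then have $\chi(\eta_j)=z$ and $b_\chi=b_z:=(1-\mathrm{Re}\,z)/2$. This depends neither on $s$ nor on $\omega$, so \eqref{binomial} shows that we have a model of $\xi$. Let $\tilde\sigma$ be the common spectral measure of $f_\pm\circ\pi$.

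For $z\ne1$ with $z^h=1$ and $\theta\in[\pi/4,3\pi/4]$, consider the function
$$\Pi_{z,\theta}(u)=\prod_{j=1}^N\Big(\frac{z+1}2+e^{i\theta}\tau(u_j)\frac{z-1}2\Big).$$
The squared modulus of its $j$-th factor is $1-\tau(u_j)y$, where $y=\sin\theta\cdot\mathrm{Im}\,z$. Hence
$$\|\Pi_{z,\theta}\|_q^q=\Big(\frac{(1+y)^{q/2}+(1-y)^{q/2}}2\Big)^N.$$
As $h$ is odd, $y$ is bounded away from zero. By strict concavity of $t\mapsto t^{q/2}$, there is $\kappa<1$, depending only on $h$ and $q$, such that $\|\Pi_{z,\theta}\|_q\le\kappa^N$.

Let $L=\lceil2N^{2/3}\rceil$. For each $z\neq1$, Lemma \ref{interp} gives a function $m_z(k)=\sum_lc_{z,l}e^{ik\theta_l}$ which is equal to $1$ at all integers $k$ with $|k-Nb_z|\le N^{2/3}$. Define a bounded Borel function $\phi_0$ by $\phi_0=m_z(|S|)$ on $\Lambda_{z,S}$ for $z\ne1$, and $\phi_0=0$ elsewhere. Since $\sigma_\xi(\{1\})=0$, formula \eqref{binomial} and Chebyshev's inequality give
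\begin{equation}\label{cheb}
\tilde\sigma\{\phi_0\ne1\}\le N^{-1/3}/4.
\end{equation}
On the other hand, by \eqref{product}, for $\chi=(z,s)$ with $z\ne1$,
$$\phi_0(\tilde U)\big((w\otimes\chi)\circ\pi\big)=w(\omega)\chi(\gamma)\sum_lc_{z,l}\,\Pi_{z,\theta_l}(u).$$
For $z=1$ the left-hand side is zero. Summing over the $2h$ characters, we get
\begin{equation}\label{small}
\|\phi_0(\tilde U)(g\circ\pi)\|_q\le2h\,\|g\|_2\,11^L\kappa^N.
\end{equation}
This bound does not depend on $a$, and it tends to zero as $N\to\infty$ because $L=o(N)$.

Fix $N$ so large that the bound in \eqref{small} is less than $\eps/2$ for all $g\in F$. For each $a$, choose $\phi\in C(\T)$ close to $\phi_0$ in $L^2(\tilde\sigma+\sum_{g\in F}\sigma_{g\circ\pi})$. By \eqref{cheb} and \eqref{small} we can arrange that
$$\tilde\sigma\{|\phi-1|\ge\eps\}<N^{-1/3}\quad\text{and}\quad\|\phi(\tilde U)(g\circ\pi)\|_q<\eps\ \text{ for }g\in F.$$
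Fix a window $J''$ to which $\xi$ is adapted, with $\overline{J''}\subset J$, and put
$$J'=\{z\in J'':\ |\phi(z)-1|<\eps\text{ and }|\phi(\bar z)-1|<\eps\}.$$
We let $a\to0$ and apply Lemma \ref{transport}. The resulting states $\xi_n$ converge to $\xi$, and for large $n$ they satisfy (2) with $g'=g\circ\pi_n\Psi_n$. Their measures $\sigma_{\xi_n}=\tilde\sigma$ are symmetric and $\sigma_{\xi_n}(J'')\to1$, so $\sigma_{\xi_n}(J')>1-3N^{-1/3}$ for large $n$. By Lemma \ref{cut}, we make $\xi_n$ adapted to $J'$ by moving its two functions by at most $(6N^{-1/3})^{1/2}$. As $N$ may be taken arbitrarily large, the new state lies in the given neighbourhood.
\end{proof}

\section{A system without bounded spectral sequence}

Fix a dense sequence in each of the spaces $L^2_\pm$. Let $F_n^\pm$ be the set of its first $n$ terms, $F_n=F_n^+\cup F_n^-$ and $q_n=2-1/(n+1)$. Write the set of weakly mixing elements of $\mathcal A$ as an intersection of open sets $W_n$. For a window $J$, let $\psi_{n,J}(z)=\min(1,n\,\dist(z,J))$. We also write $\partial g=U_Tg-g$. We consider two families of subsets of $\mathcal A$.
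\begin{itemize}
\item $T\in O_n(J)$ when there are $v_\pm\in L^2_\pm$ and $v_0\in L^2$ such that $\dist(\partial g,V^T_{v_\pm})<1/n$ for $g\in F_n^\pm$, and $\dist(\psi_{n,J}(U_T)\partial g,V^T_{v_0})<1/n$ for $g\in F_n$.
\item $T\in Q_n(J)$ when there is $\phi\in C(\T)$ with $|\phi-1|<1/n$ on $J$, such that for each $g\in F_n$ there is $g'\in L^2$ with $\|g-g'\|_2<1/n$ and $\|\phi(U_T)g'\|_{q_n}<1/n$.
\end{itemize}
These sets are open, by the continuity properties recalled in Section 2.

\begin{lem}\label{step}
Let $n\ge1$ and let $\mathcal U\subset\mathcal X$ be an open set containing a state adapted to $J$. There are a window $J'$ with $\overline{J'}\subset J$ and a state in $\mathcal U$, adapted to $J'$, whose transformation belongs to $Q_n(J')\cap O_n(J')\cap W_n$.
\end{lem}

\begin{proof}
By Lemma \ref{approx} and Proposition \ref{destroy}, there are $J'$ and a state in $\mathcal U$, adapted to $J'$, with transformation in $Q_n(J')$. Since this is an open condition, Lemma \ref{approx} allows us to take this state periodic. Let $T$ be its transformation. We apply Proposition \ref{lower} with $\eps=1/(2n)$ and
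$$G_\pm=\{\partial g:g\in F_n^\pm\},\qquad G_0=\{\psi_{n,J'}(U_T)\partial g:g\in F_n\}.$$
The functions in these sets depend continuously on $T$. So we get a nearby state, adapted to $J'$, with transformation in $Q_n(J')\cap O_n(J')$. By Lemma \ref{approx} again, we may take this transformation mixing, and it then belongs to $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Start with $J_0=J$ and $\mathcal U_0=\mathcal X$. By Lemma \ref{step}, we construct inductively windows $J_n$ and open sets $\mathcal U_n\subset\mathcal X$ of diameter at most $1/n$ such that
\begin{itemize}
\item $\overline{J_n}\subset J_{n-1}$ and $\overline{\mathcal U_n}\subset\mathcal U_{n-1}$;
\item $\mathcal U_n$ contains a state $\xi_n$ adapted to $J_n$;
\item the transformation of every state in $\mathcal U_n$ belongs to $Q_n(J_n)\cap O_n(J_n)\cap W_n$.
\end{itemize}
The states $\xi_n$ converge to a state $\xi=(T,f_+,f_-)$ which lies in every $\mathcal U_n$. In particular $T$ is weakly mixing. Let $K=\bigcap_n\overline{J_n}=\bigcap_nJ_n$. Since $\sigma_{\xi_k}(\overline{J_n})=1$ for $k\ge n$, we have $\sigma_\xi(K)=1$.

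We first prove (1). The functions $f_+$ and $f_-$ generate orthogonal cyclic spaces and have the same spectral measure. Hence $\M(T)\ge2$. As $T$ is ergodic, the functions $\partial g$ with $g\in\bigcup_nF_n^\pm$ are dense in $L^2_\pm\cap L^2_0$. Since $T\in O_n(J_n)$ for all $n$, Lemma \ref{baxter} shows that $U$ has simple spectrum on each of these two spaces. (Here and below, the vectors $v_*$ are first projected on the invariant subspace under consideration.) Thus $\M(T)=2$.

Next, the functions $\psi_{n,J_n}$ converge pointwise and boundedly to $\one_{\T\setminus K}$. So $\psi_{n,J_n}(U)\partial g$ converges to $\one_{\T\setminus K}(U)\partial g$. For $g\in\bigcup_nF_n$, these limits span a dense subspace of $\one_{\T\setminus K}(U)L^2_0$. By Lemma \ref{baxter}, $U$ has simple spectrum on this space. Therefore $M=1$ almost everywhere outside $K$, and $\sigma_2$ is carried by $K$.

We now prove (2). Let $f\in L^p$, $2<p<\infty$, have its spectral measure carried by $K$, and let $g\in\bigcup_nF_n$. For large $n$ we have $g\in F_n$ and $q_n\ge p/(p-1)$. Let $\phi$ and $g'$ be given by the condition $T\in Q_n(J_n)$. Then
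$$\langle g,f\rangle=\langle g-g',f\rangle+\langle\phi(U)g',f\rangle+\langle g',(1-\bar\phi)(U)f\rangle.$$
Since $K\subset J_n$, we have $\|(1-\bar\phi)(U)f\|_2\le\|f\|_2/n$. With H\"older's inequality for the middle term, we get
$$|\langle g,f\rangle|\le\frac1n\Big(\|f\|_2+\|f\|_p+(\|g\|_2+1)\|f\|_2\Big).$$
Letting $n\to\infty$ gives $\langle g,f\rangle=0$. The functions $g$ span a dense subspace of $L^2$, so $f=0$.
\end{proof}

\begin{cor}
For the automorphism of Theorem B, the type $\sigma_2$ is nonzero and its support is not the whole circle. No function of type $\sigma_2$ belongs to $L^p$ for some $p>2$. In particular the spectral sequence is not realized by bounded functions, whether or not their cyclic spaces are required to be orthogonal.
\end{cor}

\begin{rem}
By Theorem A, the space $L^2$ of this example is generated by the indicator functions of two disjoint sets. By Corollary \ref{gs}, the sets may be chosen so that one step of orthogonalization gives a spectral decomposition. Theorem B shows that this single step necessarily destroys all moments of order larger than two.
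\end{rem}

When the multiplicity function is constant on the spectrum of $L^2_0$, all nonzero terms of the spectral sequence of $L^2_0$ coincide, so the obstruction above disappears.

\begin{ques}
If an ergodic automorphism has homogeneous spectrum, is $L^2_0$ an orthogonal sum of cyclic spaces generated by bounded functions?
\end{ques}

\begin{ques}
Can the automorphism of Theorem B be chosen mixing?
\end{ques}

\end{document}
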